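\documentclass[a4paper,12pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\FFF}{\mathbb F}
\newcommand{\EEE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[On the existence of large permutation codes]{On the existence of large
permutation codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation code of length $n$ and distance $d$ has at most $n(n-1)\cdots d$
elements, with equality exactly for the sharply $(n-d+1)$-transitive sets. We
show that the logarithm of this bound has the right order of magnitude for all
$d$, and that it is asymptotically exact when $(n-d)/\sqrt n\to\infty$. The
method also improves the Gilbert--Varshamov bound by an exponential factor at
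every relative distance in $(0,1)$. A second construction gives $n^{1.47}$
permutations at distance $n-1$ for all large $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a set of $n$ symbols. We identify a permutation $g$ of $\Omega$
with the $n$ \emph{cells} $(x,x^g)$ of the array $\Omega\times\Omega$.
Throughout, $1\le d\le n$ and
\[ t=n-d+1. \]
A set of permutations is a \emph{permutation code} of distance $d$ if no two of
its members have $t$ cells in common. The largest size $M(n,d)$ of such a code
satisfies
\begin{equation}\label{eq:upper}
M(n,d)\le n(n-1)\cdots(n-t+1)\le n^t,
\end{equation}
see \cite{FrankDeza}, and the codes which attain the first bound are the sharply
$t$-transitive sets. These seem to be rare. For $t=2$ they amount to affine
planes of order $n$. For $t\ge4$ the only known examples come from the symmetric
and alternating groups, $M_{11}$ and $M_{12}$, see \cite{BQ}. M\"uller and Nagy
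\cite{MN} excluded sharply $2$-transitive sets from several groups, among them
$A_n$ for $n\equiv2,3\pmod4$, and they pointed out how far apart the known
bounds on $M(n,d)$ are.

The general lower estimate is the Gilbert--Varshamov bound
\[ M(n,d)\ge G(n,d):=n!\Big/\sum_{k<d}\binom nk D_k, \]
where $D_k$ is the number of derangements of $k$ symbols. The denominator counts
the permutations with at least $t$ fixed points, so it is at most $n!/t!$. As
$D_k\ge k!/3$ for $k\ge2$, its last term is at least a third of this if $d\ge3$.
Hence
\begin{equation}\label{eq:GV}
t!\le G(n,d)\le 3\,t!\qquad(d\ge3).
\end{equation}
For fixed $d/n$, the bound was improved by a factor of order $n$ in
\cite{TVV,KLT}. One also has $M(n,d)\ge n!/p^{d-2}$ for $4\le d<n$ and primes
$p\ge n$, see \cite{WZYG,MicheliNeri}; this is strong when $d$ is small.

For fixed $t$, none of these bounds gives more than the $n$ rows of a Latin
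square once $n$ is large. In this range the larger known codes come from groups
and from permutation polynomials and rational functions \cite{CCD,PRF}. For
instance, \cite{PRF} gives about $n^6/3$ permutations for $t=9$ if $n-1$ is a
prime power. We know of no earlier bound in which the exponent of $n$ grows
linearly with $t$. For $t=2$ and arbitrary large $n$, the best bound known to us
is $M(n,n-1)\ge n^{1.0797}$, due to Bereg and Dukes \cite{BeregDukes}.

In this paper we determine the order of magnitude of $\log M(n,d)$. For large
$n$ and every $d$ we prove
\[ n^{t/10}\le M(n,d)\le n^t, \]
and we show that $M(n,d)=n^{(1-o(1))t}$ if $t/\sqrt n\to\infty$ (Theorem
\ref{th:all} and Corollary \ref{co:sharp}). For each fixed value of $d/n$ in
$(0,1)$, we find that $M(n,d)/G(n,d)$ grows exponentially with $n$ (Corollary
\ref{co:GV}). Finally, Theorem \ref{th:two} raises the exponent $1.0797$ to
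$1.47$.

The first three results rest on one idea. A word of a good algebraic code is
hardly ever a permutation. However, we can let it select a few cells in each row
and column, and then look for a permutation among the selected cells.

Logarithms are natural. The threshold in the phrase ``for large $n$'' never
depends on $d$.

\section{Selected cells}

Let $B_q(N,t)$ be the largest size of a set of words of length $N$ over an
alphabet of size $q$, no two of which agree in $t$ positions.

A \emph{strip} is a row or a column of $\Omega\times\Omega$. An
\emph{$(N,q)$-labelling} gives each cell at most one label
$(i,a)\in\{1,\ldots,N\}\times\ZZZ_q$, in such a way that for each $i$ the cells
with a label of the form $(i,a)$ all lie in one strip. Several cells may have
the same label. A word $w\in\ZZZ_q^N$ \emph{selects} the cells with the labels
$(i,w_i)$, $1\le i\le N$. We call $w$ \emph{good} if the cells it selects
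contain a permutation.

The next lemma turns ordinary codes into permutation codes. The averaging over
translates in its proof is the classical argument of Bassalygo and Elias.

\begin{lemma}\label{lm:transfer}
If some $(N,q)$-labelling has at least $\theta q^N$ good words, then
$M(n,d)\ge\theta B_q(N,t)$.
\end{lemma}
\begin{proof}
Let $C\subseteq\ZZZ_q^N$ consist of $B_q(N,t)$ words, no two of which agree in
$t$ positions. The translates of $C$ have the same property, and on average they
contain at least $\theta\abs C$ good words. So we may assume that $C$ does. For
each good $w\in C$, pick a permutation $g_w$ among the cells selected by $w$.

If $g_v$ and $g_w$ share a cell with label $(i,a)$, then $v_i=a=w_i$. A
permutation has only one cell in each strip, so different common cells give
different positions $i$. Thus for $v\ne w$ the permutations $g_v$ and $g_w$
share fewer than $t$ cells. In particular, they are distinct.
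\end{proof}

We need a labelling with many good words in which both $N$ and $q$ are of order
$n$. For this we use the following theorem of Walkup \cite{Walkup}: \emph{If
each of the $2n$ strips independently picks a uniformly random pair of distinct
cells of its own, then the picked cells contain a permutation with probability
tending to $1$ as $n\to\infty$.} The theorem does not apply directly, because in
a labelling a cell can serve its row or its column, but not both.

\begin{lemma}\label{lm:label}
Let $\eps>0$, and let $n$ be large in terms of $\eps$. For every positive
integer $q\le(\frac14-\eps)n$ there is a $(2n,q)$-labelling with at least
$e^{-7}q^{2n}$ good words.
\end{lemma}
\begin{proof}
A \emph{slot} is a pair $(L,c)$, where either $L$ is a row and $c\in\{1,2\}$, or
$L$ is a column and $c\in\{3,4\}$. A \emph{choice} is a map which assigns a cell
of $L$ to each slot $(L,c)$. There are $n^{4n}$ choices. Let $\Sigma$ be the set
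of injective choices whose image contains a permutation. We first show that
\begin{equation}\label{eq:Sigma}
\abs\Sigma\ge(e^{-6}-o(1))\,n^{4n}.
\end{equation}

Take a uniformly random choice. It is injective on the row slots with
probability $(1-1/n)^n=e^{-1}+o(1)$. Let $k_y$ be the number of row slots whose
cell lies in column $y$. Then $\sum_yk_y=2n$ and
$\Pr(k_y\ge m)\le\binom{2n}m n^{-m}\le2^m/m!$. So with probability $1-o(1)$ we
have $k_y\le\sqrt n$ for all $y$. Given injective values on the row slots with
this property, the whole choice is injective with probability
\[
\prod_y\Bigl(1-\frac{k_y}n\Bigr)\Bigl(1-\frac{k_y+1}n\Bigr)
=\exp\Bigl(-(1+o(1))\sum_y\frac{2k_y+1}n\Bigr)=e^{-5}+o(1).
\]
Hence the choice is injective with probability $e^{-6}+o(1)$. If we only
condition on the two slots of each strip having different cells, we obtain the
distribution in Walkup's theorem. Therefore the probability that the choice is
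injective and its image contains no permutation is $o(1)$. This proves
\eqref{eq:Sigma}.

Next, colour the cells independently and uniformly with the colours $1,2,3,4$.
For a slot $(L,c)$, let $P(L,c)$ be the set of cells of $L$ with colour $c$.
Every cell lies in exactly one of these $4n$ parts. Pick a cell $\tau(L,c)$ from
each nonempty part, independently and uniformly.

Let $\sigma$ be an injective choice. With probability $4^{-4n}$, each cell
$\sigma(L,c)$ has colour $c$. Given any such colouring, we have $\tau=\sigma$
with probability
\[ \prod_{(L,c)}\frac1{\abs{P(L,c)}}\ge\Bigl(\frac4n\Bigr)^{4n}, \]
by the inequality of the arithmetic and geometric means. So
$\Pr(\tau=\sigma)\ge n^{-4n}$, and \eqref{eq:Sigma} yields
$\Pr(\tau\in\Sigma)\ge e^{-6}-o(1)$.

The size of each part is binomial with parameters $n$ and $1/4$. By Hoeffding's
inequality, some part has fewer than $q$ cells with probability at most
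$4ne^{-2\eps^2n}=o(1)$. Hence we can fix a colouring in which all parts have at
least $q$ cells, and for which the conditional probability of $\tau\in\Sigma$ is
at least $e^{-7}$.

Finally, identify the strips with $1,\ldots,2n$. Choose independent, uniformly
random injections $\iota_{L,c}\colon\ZZZ_q\to P(L,c)$, and give the cell
$\iota_{L,c}(a)$ the label $(L,a)$. This is a $(2n,q)$-labelling. A fixed word
$w$ selects the cells $\iota_{L,c}(w_L)$, which have the same joint distribution
as the cells $\tau(L,c)$. Thus each word is good with probability at least
$e^{-7}$, and some outcome has at least $e^{-7}q^{2n}$ good words.
\end{proof}

Our first application uses Reed--Solomon codes. It shows that the exponent in
\eqref{eq:upper} is always correct up to an absolute factor.

\begin{theorem}\label{th:all}
For large $n$ and all $d$,
\[ M(n,d)\ge e^{-7}\,(2n/9)^{\lceil t/9\rceil}\ge n^{t/10}. \]
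\end{theorem}
\begin{proof}
By the prime number theorem there is a prime $q$ with $2n/9\le q\le0.24\,n$.
Take a sequence $a_1,\ldots,a_{2n}$ in $\FFF_q$ in which no element occurs more
than $9$ times, and put $k=\lceil t/9\rceil$. To a polynomial $f\in\FFF_q[X]$ of
degree less than $k$ we assign the word $(f(a_1),\ldots,f(a_{2n}))$. The words
of two different polynomials agree in at most $9(k-1)<t$ positions. So
$B_q(2n,t)\ge q^k$, and Lemmas \ref{lm:transfer} and \ref{lm:label} give the
first inequality. The second one holds as soon as $2e^{-7}n/9\ge n^{9/10}$.
\end{proof}

The factor $9$ arises because $\FFF_q$ has too few elements for $2n$ positions.
If $t$ is large, we can avoid it by using Goppa's codes on modular curves, as
Tsfasman, Vl\u adu\c t and Zink did \cite{TVZ}. We need the following fact
\cite{Ogg,TVZ}: \emph{For distinct primes $p$ and $\ell$, the reduction of
$X_0(\ell)$ modulo $p$ is a smooth, absolutely irreducible projective curve of
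genus at most $(\ell+1)/12$, with at least $(p-1)(\ell+1)/12$ points over
$\FFF_{p^2}$.} It has the following standard consequence.

\begin{lemma}\label{lm:AG}
Let $q=p^2$ for a sufficiently large prime $p$. If $N\ge q$ and $1\le t\le N$,
then $B_q(N,t)\ge q^{\,t-1.1N/p}$.
\end{lemma}
\begin{proof}
As $N/p\ge p$ is large, there is a prime $\ell$ with
$12.5\,N/p\le\ell\le13\,N/p$, and $\ell\ne p$. The curve $X_0(\ell)$ has genus
$\gamma\le1.1\,N/p$, and it has $N+1$ distinct points $P_0,\ldots,P_N$ over
$\FFF_q$. Consider the rational functions which are regular outside $P_0$ and
have a pole of order at most $t-1$ at $P_0$. By Riemann's inequality they form a
space of dimension at least $t-\gamma$ over $\FFF_q$. A nonzero function in this
space has at most $t-1$ zeros. Evaluation at $P_1,\ldots,P_N$ gives the required
words.
\end{proof}

\begin{theorem}\label{th:large}
Let $0<\eps<1/4$. For $n$ large in terms of $\eps$ and all $d$,
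\[ M(n,d)\ge\bigl((\tfrac14-\eps)n\bigr)^{t-5\sqrt n}. \]
\end{theorem}
\begin{proof}
We may assume that $t\ge5\sqrt n$ and $\eps\le1/20$. Choose a prime $p$ such
that $q=p^2$ lies between $(\frac14-\eps)n$ and $(\frac14-\frac\eps2)n$. Then
$q\ge n/5$, so $1.1\cdot2n/p\le2.2\sqrt{5n}\le5\sqrt n-1$. Lemmas
\ref{lm:transfer}, \ref{lm:label} and \ref{lm:AG} give
\[ M(n,d)\ge e^{-7}q^{\,t-5\sqrt n+1}\ge q^{\,t-5\sqrt n}. \qedhere \]
\end{proof}

Together with \eqref{eq:upper} we obtain

\begin{corollary}\label{co:sharp}
If $t/\sqrt n\to\infty$, then
\[ \log M(n,d)\sim\log\bigl(n(n-1)\cdots d\bigr)\sim t\log n. \]
If $t/(\sqrt n\log n)\to\infty$, then
$(\frac14-o(1))\,n\le M(n,d)^{1/t}\le n$.
\end{corollary}

\section{On the Gilbert--Varshamov bound}

Theorem \ref{th:large} is weaker than \eqref{eq:GV} when $d/n$ is small. In this
range we use a larger alphabet and accept that few words are good.

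Reading a permutation as a word over $q\ge n$ letters gives a labelling with
$n!$ good words. Micheli and Neri \cite{MicheliNeri} also work with $q<n$, by
reducing the symbols modulo $q$; then many permutations give the same word. We
show that the alphabet can be halved at almost no cost if the rows are labelled
independently.

\begin{lemma}\label{lm:half}
For every integer $q\ge n/2$ there is an $(n,q)$-labelling with at least
$(n-1)!$ good words.
\end{lemma}
\begin{proof}
Let $\Omega=\{1,\ldots,n\}$, and split it into halves $\Omega_1$ and $\Omega_2$
of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Both sizes are at most
$q$. For $x\in\Omega$ and $j=1,2$, choose independent, uniformly random
injections $\lambda_{x,j}\colon\Omega_j\to\ZZZ_q$. For $y\in\Omega_j$, give the
cell $(x,y)$ the label $(x,\lambda_{x,j}(y))$.

Fix a word $w$, and let $Z$ be the number of permutations among the cells it
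selects. Each cell is selected with probability $1/q$, and different rows are
independent. So $\EEE Z=n!\,q^{-n}$. Two different cells of a row are both
selected with probability $q^{-2}$ if their columns lie in different halves, and
with probability $0$ otherwise.

Thus two permutations $g$ and $h$ can both be selected only if $g^{-1}h$ sends
each point it moves to the other half. In this case $g^{-1}h$ moves the same
number $k$ of points in each half, and $g$ and $h$ are both selected with
probability $q^{-n-2k}$. For given $g$ and $k$, the number of such $h$ is
\[ \binom{\abs{\Omega_1}}k\binom{\abs{\Omega_2}}k\,k!^2\le q^{2k}. \]
Summing over $g$ and $0\le k\le n/2$, we get $\EEE Z^2\le n\,\EEE Z$. By the
Cauchy--Schwarz inequality,
\[ \Pr(Z>0)\ge\frac{(\EEE Z)^2}{\EEE Z^2}\ge(n-1)!\,q^{-n}. \]
Hence the expected number of good words is at least $(n-1)!$.
\end{proof}

The resulting bound exceeds $n!/n^{d-2}$ by a factor $2^{(1-o(1))d}$ whenever
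$d/(\sqrt n\log n)\to\infty$.

\begin{theorem}\label{th:small}
Let $\eps>0$. For $n$ large in terms of $\eps$ and all $d$,
\[ M(n,d)\ge\frac{n!}{\bigl((\frac12+\eps)n\bigr)^{d+2\sqrt n}}. \]
\end{theorem}
\begin{proof}
We may assume that $\eps\le1/2$. Choose a prime $p$ such that $q=p^2$ lies
between $n/2$ and $(\frac12+\eps)n$. Then $1.1\,n/p\le2\sqrt n-1$. Lemmas
\ref{lm:transfer}, \ref{lm:AG} and \ref{lm:half} give
\[
M(n,d)\ge(n-1)!\,q^{-n}\,q^{\,t-2\sqrt n+1}=(n-1)!\,q^{\,2-d-2\sqrt n}.
\]
The claim follows from $q^2\ge n$.
\end{proof}

The ranges in which Theorems \ref{th:large} and \ref{th:small} beat
\eqref{eq:GV} overlap, so all relative distances are covered.

\begin{corollary}\label{co:GV}
There is an absolute constant $C$ with the following property. If $n$ is large
and $m=\min(d,t)$ is at least $C\sqrt n\log n$, then
\[ M(n,d)\ge(4/3)^m\,G(n,d). \]
\end{corollary}
\begin{proof}
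We use \eqref{eq:GV} and take $\eps=1/1000$. First let $t\le n/2$. Then
\[ t!\le e\sqrt t\,(t/e)^t\le e\sqrt n\,\bigl(n/(2e)\bigr)^t. \]
As $2e\cdot0.249>1.35$, Theorem \ref{th:large} gives
$M(n,d)/G(n,d)\ge1.35^t\,n^{-6\sqrt n}$.

Now let $t>n/2$. The mean value of $\log x$ on $[t,n]$ is at least its mean
value on $[n/2,n]$, which is $\log(2n/e)$. Hence
\[ \log\frac{n!}{t!}\ge\int_t^n\log x\,dx\ge(d-1)\log\frac{2n}e. \]
As $2/(0.501\,e)>1.35$, Theorem \ref{th:small} gives
$M(n,d)/G(n,d)\ge1.35^d\,n^{-6\sqrt n}$. In both cases the claim follows from
$1.35>4/3$.
\end{proof}

\section{On codes of distance $n-1$}

Codes of distance $n-1$ are the partial analogues of sharply $2$-transitive
sets, and Theorem \ref{th:all} says nothing new about them. Bereg, Morales and
Sudborough \cite{BMS} found such codes of size of order $n^{3/2}$ when $n-1$ is
a prime, by inserting one new symbol into affine maps. We use the same operation
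to insert many symbols. Two parallel lines have no common point, so they may
share one new cell. The difficulty is to prevent them from sharing two.

\begin{lemma}\label{lm:insert}
Let $q$ be a prime, and let $k$ and $r\le q/4$ be positive integers. Suppose
that the interval $[k,q/(2k)]$ contains at least $2r$ primes. Then
\[ M(q+r,q+r-1)\ge q\Bigl\lfloor\frac k{52\log q}\Bigr\rfloor. \]
\end{lemma}
\begin{proof}
Let $\ell_1,\ldots,\ell_r,m_1,\ldots,m_r$ be distinct primes in the interval.
For each such prime $\ell$, put
\[ \Delta(\ell)=\{j\ell\mid 0<\abs j<k\}\subseteq\FFF_q\setminus\{0\}. \]
These $2r$ sets are pairwise disjoint. Indeed, $\abs{j\ell}<q/2$, so a
congruence $j\ell\equiv j'\ell'\pmod q$ is an equality of integers. If
$\ell\ne\ell'$, then $\ell$ divides $j'$, contrary to $0<\abs{j'}<k\le\ell$.

Put $h=\lfloor k/(52\log q)\rfloor$ and $s=\lceil12q\log q/k^2\rceil$. Since
$k^2\le q/2$, we have $s\le13q\log q/k^2$, and so $hsk\le q/4$. We work with the
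$hq$ lines $y=cx+b$ of $\FFF_q^2$ with slopes $c=1,\ldots,h$. A \emph{box of
type $(i,c)$} is a translate of
\[ \{(j\ell_i/c,\;j'm_i)\mid 0\le j,j'<k\}\subseteq\FFF_q^2. \]
It has $k^2$ points, and it meets $k$ rows and $k$ columns. A line of slope $c$
contains at most one of its points, since for two such points
$y-y'=c(x-x')$ would lie in $\Delta(m_i)\cap\Delta(\ell_i)$.

We now give each line $r$ distinct points of its own, in stages
$i=1,\ldots,r$. In stage $i$ we draw $hs$ boxes one after another, independently
and uniformly, namely $s$ boxes of type $(i,c)$ for each $c$. At any moment, a
point of a line is \emph{available} to that line if
\begin{itemize}
\item no earlier box of the current stage meets its row or its column, and
\item it was not given to that line in an earlier stage.
\end{itemize}
Suppose that a box of type $(i,c)$ is drawn. Each line of slope $c$ which has no
$i$-th point yet, and which meets the box in an available point, receives this
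point as its $i$-th point.

Every line always has at least $q-2hsk-r\ge q/4$ available points. A random box
of its slope contains a given point with probability $k^2/q^2$, and it never
contains two points of the line. So, whatever happened before, it contains an
available point with probability at least $k^2/(4q)$. The probability that a
given line receives no $i$-th point is therefore at most
$\exp(-sk^2/(4q))\le q^{-3}$. As $hqr<q^3$, there is an outcome in which every
line receives all its $r$ points.

Let $\Omega=\FFF_q\cup\{\infty_1,\ldots,\infty_r\}$. A line $y=cx+b$ which has
received the points $(x_1,y_1),\ldots,(x_r,y_r)$ defines the permutation
\[
x_i\mapsto\infty_i,\qquad\infty_i\mapsto y_i,\qquad
x\mapsto cx+b\quad\text{for all other }x\in\FFF_q.
\]
It remains to show that the permutations of two different lines share at most
one cell.

Suppose that they share $(x,\infty_i)$. Then the $i$-th points of both lines lie
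in row $x$, so both come from the first box of stage $i$ which meets this row.
Hence the lines have the same slope, and their intercepts satisfy
$b-b'\in\Delta(m_i)$. In the same way, a common cell $(\infty_i,y)$ forces equal
slopes and $b-b'\in\Delta(\ell_i)$.

Thus for different slopes all common cells lie in $\FFF_q^2$, and there is at
most one. For equal slopes no common cell lies in $\FFF_q^2$. As the sets
$\Delta(\ell)$ are disjoint, $b-b'$ determines the new row or new column in
which a common cell must lie. So again there is at most one.
\end{proof}

Baker, Harman and Pintz \cite{BHP} proved that \emph{for large $x$ the interval
$[x-x^{0.525},x]$ contains a prime.} This lets us reach every large degree.

\begin{theorem}\label{th:two}
There is an absolute constant $c>0$ with the following property. Let $n$ be
large, and let $n-r$ be the largest prime less than $n$. Then
\[
M(n,n-1)\ge c\,\min\Bigl(\frac{n^{3/2}}{\log n},\;
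\frac{n^2}{r\log^2n}\Bigr)\ge n^{1.47}.
\]
\end{theorem}
\begin{proof}
We have $1\le r\le n^{0.525}+1$, which gives the second inequality. Put $q=n-r$
and
\[
k=\Bigl\lfloor\min\Bigl(\frac{\sqrt q}2,\;\frac q{10r\log q}\Bigr)\Bigr\rfloor,
\qquad u=\frac q{2k}.
\]
Then $u\ge\sqrt q\ge2k$ and $u\ge5r\log q$. By the prime number theorem, the
interval $[u/2,u]\subseteq[k,u]$ contains at least $0.4\,u/\log q\ge2r$ primes.
So Lemma \ref{lm:insert} applies. Since $q\sim n$ and $k/\log q\to\infty$, it
gives the first inequality.
\end{proof}

\begin{remark}
The Riemann hypothesis implies $r=O(\sqrt n\log n)$, and hence
$M(n,n-1)\ge n^{3/2-o(1)}$.
\end{remark}

\section{Remarks on fixed $t$}

At least half of the members of a permutation code have the same sign, and
multiplication by a transposition preserves distances. So, up to a factor $2$,
all our lower bounds hold for codes inside $A_n$. This includes the degrees in
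which $A_n$ has no sharply $2$-transitive subset by \cite{MN}.

For fixed $t$, Theorem \ref{th:all} leaves the exponent of $n$ between $t/9$ and
$t$. The full exponent $t$ is attained if we allow a bounded number of
permutations through the same $t$ cells.

\begin{theorem}
For large $n$ and all $t\le n$, the group $A_n$ contains a set of at least
$\frac12e^{-7}(2n/9)^t$ permutations such that any $t$ cells lie in at most
$9^t$ of them.
\end{theorem}
\begin{proof}
Take a prime $p$ with $2n\le p\le2.1\,n$, and put
$q=\lceil p/9\rceil\le0.24\,n$. Let $\varphi\colon\FFF_p\to\ZZZ_q$ have fibres
of size at most $9$. For $f\in\FFF_p[X]$ of degree less than $t$, put
$w_f=(\varphi(f(1)),\ldots,\varphi(f(2n)))$. Use the labelling of Lemma
\ref{lm:label}. By averaging, there is a word $v$ such that $w_f+v$ is good for
at least $e^{-7}p^t$ polynomials $f$. For each of them, pick a permutation $g_f$
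among the cells selected by $w_f+v$.

Any $t$ cells of $g_f$ determine $t$ different entries of $w_f$, and these leave
at most $9^t$ possibilities for $f$. In particular, at least $e^{-7}(p/9)^t$ of
the $g_f$ are distinct. Now pass to $A_n$ as above.
\end{proof}

We do not know whether $\log M(n,d)\sim t\log n$ holds whenever $t\to\infty$. By
Lemmas \ref{lm:transfer} and \ref{lm:label}, it would suffice to show
$B_q(9q,t)\ge q^{(1-o(1))t}$ for primes $q$ and $t\le q$ with $t\to\infty$.
This is a question about ordinary codes.

For small $t$ and special $n$, the codes in \cite{PRF} are larger than those of
Theorem \ref{th:all}. For $t=n^\alpha$ with $1/9<\alpha<1/2$, the bound
\eqref{eq:GV} is the stronger one. Our methods do not decide when equality holds
in the first bound of \eqref{eq:upper}.

\end{document}
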